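\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\def\R{\mathbb R}
\def\ga{\gamma}
\def\de{\delta}
\def\ep{\epsilon}
\def\la{\lambda}
\def\na{\nabla}
\def\De{\Delta}
\def\pa{\partial}
\def\L{\mathcal L}
\def\cP{\mathcal P}
\def\cN{\mathcal N}
\def\cE{\mathcal E}
\def\cS{\mathcal S}
\newcommand{\D}{\,{\rm d}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Choquard equations with an arbitrary norm]{Uniqueness and Nondegeneracy of Positive Solutions for Choquard Equations with an arbitrary norm in three dimensions}
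\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varrho$ be any norm on $\R^3$ and let $0<\ga<3$. For every integer $2\le p<6-\ga$ we prove that $-\De u+u=(\varrho^{-\ga}*|u|^p)|u|^{p-2}u$ has exactly one positive $H^1$ solution up to translations, and that this solution is nondegenerate. The same holds for ground states when $p\ge2$ is real and close to such an integer. The results extend to all dimensions for norms that embed in $L_0$. Uniqueness can fail if the unit ball of $\varrho$ is not convex.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

The subject of this paper is the Choquard equation
\begin{equation}\label{eq}
-\De u+u=\left(K*|u|^p\right)|u|^{p-2}u\qquad\text{in }\R^N,
\end{equation}
where $K$ need not be radial. By a \emph{kernel} we mean a continuous even function $K:\R^N\setminus\{0\}\to(0,\infty)$ that is homogeneous of degree $-\ga$. We always assume
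\begin{equation}\label{range}
N\ge1,\qquad 0<\ga<N,\qquad p\ge2,\qquad (N-2)p<2N-\ga.
\end{equation}

Solutions of \eqref{eq} are the profiles of standing waves $e^{it}u(x)$ of the focusing Hartree equation. The case $N=3$, $K=|x|^{-1}$, $p=2$ is the Choquard--Pekar model of a polaron \cite{Lieb77}. Nonradial kernels arise when the medium is anisotropic \cite{LR,Ricaud}. They also arise, after a linear change of variables, when $\De$ is replaced by another elliptic operator with constant coefficients.

A \emph{solution} is a real weak solution in $H^1(\R^N)$. Put $r=2N/(2N-\ga)$ and $q=pr$. By \eqref{range}, $q>2$ and $q$ is below the critical Sobolev exponent. The Hardy--Littlewood--Sobolev (HLS) inequality gives
\begin{equation}\label{HLS}
D(u):=\iint K(x-y)|u(x)|^p|u(y)|^p\D x\D y\le C\|u\|_q^{2p}.
\end{equation}
A \emph{ground state} is a nontrivial solution at which the supremum
\[
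M=\sup_{u\ne0}D(u)/\|u\|_{H^1}^{2p}
\]
is attained. Optimizing over dilations shows that ground states also maximize
\begin{equation}\label{J}
J(u)=\frac{D(u)}{\|\na u\|_2^{\beta}\|u\|_2^{2p-\beta}},\qquad \beta=N(p-2)+\ga.
\end{equation}
If $\beta<2$, minimizing the energy with prescribed $L^2$ norm leads to the same quotient \cite{MVS}. Those minimizers, which are the objects studied in \cite{Xiang}, are therefore rescaled ground states.

We write $\cN(u)$ for the right side of \eqref{eq} and $P_u=(K*|u|^p)|u|^{p-2}$. The linearized operator at a positive solution $u$ is
\[
\L_u\xi=-\De\xi+\xi-(p-1)P_u\xi-p\,u^{p-1}\,K*(u^{p-1}\xi),\qquad \xi\in H^1(\R^N).
\]
We call $u$ \emph{nondegenerate} if $\Ker\L_u=\spn\{\pa_1u,\dots,\pa_Nu\}$. The following facts are standard; see \cite{MVS} for $K=|x|^{-\ga}$. Their proofs do not use the symmetry of $K$, and we recall them in Appendix \ref{appA}.

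\begin{theorem}\label{basic}
Let $K$ be a kernel and assume \eqref{range}.

(1) (Existence) Ground states exist. Every maximizing sequence for $M$ on the unit sphere of $H^1$ has a subsequence that converges in $H^1$ after translations.

(2) (Regularity) Solutions are continuous, lie in $H^2$ and decay exponentially. Nontrivial nonnegative solutions are positive. Every ground state is positive or negative.

(3) (Integer exponents) Let $p$ be an integer and $u$ a positive solution. Then $u$ and all elements of $\Ker\L_u$ are Schwartz functions, and
\begin{gather}
(2p-\beta)\|\na u\|_2^2=\beta\|u\|_2^2,\label{poho}\\
\int\xi u=\int\xi\De u=0\qquad\text{for all }\xi\in\Ker\L_u.\label{orth}
\end{gather}
\end{theorem}

\subsection{Main results}

Uniqueness and nondegeneracy are the basic inputs for the stability and perturbation theory of standing waves. For $N=3$, $K=|x|^{-1}$ and $p=2$ they are due to Lieb \cite{Lieb77}, Ma and Zhao \cite{MZ} and Lenzmann \cite{Lenzmann}. Xiang \cite{Xiang} extended both properties to ground states with $2<p<2+\de$. The radial kernel $|x|^{-\ga}$ has recently been settled. Fan, Li and Zhang \cite{FLZ} proved that the positive solution is unique up to translations and nondegenerate in the whole range \eqref{range}; see also Xia, Zhang and Zhang \cite{XZZ}. For $N\ge3$, Ma \cite{Ma} treated the remaining exponents $p<2$.

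These proofs first show that the solution is radial, and then use monotonicity in the radius and spherical harmonics. None of these steps is available when $K$ is not radial. The closest earlier work for such kernels is that of Ricaud \cite{Ricaud}. For $N=3$ and $p=2$ he proved uniqueness and nondegeneracy of minimizers when the kernel, for instance $|Sx|^{-1}$, is close to a radial one, and he left strong anisotropy open. Our aim is to remove the radial symmetry from the theorems of \cite{Xiang} with no smallness condition on the anisotropy.

Let $\cE_N$ be the set of continuous $1$-homogeneous functions $\varrho$ on $\R^N$, positive away from the origin, that are uniform limits on the unit sphere of geometric means
\begin{equation}\label{mean}
\prod_{j=1}^n|S_jx|^{\tau_j},\qquad S_j\in GL_N(\R),\quad \tau_j>0,\quad \sum_j\tau_j=1.
\end{equation}
Kalton, Koldobsky, Yaskin and Yaskina \cite{KKYY} proved that \emph{$\cE_3$ contains every norm on $\R^3$}. By restriction to subspaces, the same is true for $N=1,2$. They also identified $\cE_N$ with the gauges of the spaces that embed in $L_0$. In every dimension these include the subspaces of $L_\tau$, $0<\tau\le2$.

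\begin{theorem}\label{unique}
Let $K=\varrho^{-\ga}$, where $\varrho$ is any norm on $\R^N$ with $N\le3$ or, more generally, $\varrho\in\cE_N$. Let $p$ be an integer satisfying \eqref{range}. Then \eqref{eq} has a positive even solution $Q$ with $\hat Q>0$, and every positive solution is a translate of $Q$.
\end{theorem}

The theorem concerns all positive solutions, with no assumption on their energy, Morse index or symmetry. It includes the mass-supercritical range $\beta>2$. For $N=3$ and $\ga=1$ it applies to $p=2,3,4$, and for $N\le2$ to all integers $p\ge2$.

\begin{theorem}\label{nondeg}
Under the assumptions of Theorem \ref{unique},
\[
\Ker\L_Q=\spn\{\pa_1Q,\dots,\pa_NQ\}.
\]
\end{theorem}

For real exponents we obtain the following. The uniqueness and nondegeneracy theorems of \cite{Xiang} are the case $N=3$, $\ga=1$, $\varrho=|x|$, $m=2$.

\begin{theorem}\label{real}
Let $K$ be as in Theorem \ref{unique} and let $m\ge2$ be an integer with $(N-2)m<2N-\ga$. There is $\de>0$ such that, for all real $p\ge2$ with $|p-m|<\de$, the positive ground state of \eqref{eq} is unique up to translations and nondegenerate.
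\end{theorem}

One may ask whether these results hold for all kernels, or at least for all kernels with a positive Fourier transform. Neither is the case.

\begin{theorem}\label{counter}
In each of the following cases there is a kernel, smooth away from the origin, for which \eqref{eq} has two positive ground states that are not translates of each other.

(1) $N=3$, $\ga=1$, and $p$ is any number in $(2,4]$.

(2) $N=8$, $p=2$, and $\ga$ is any number in $(2,4)$. Here one can take $K=|S_1x|^{-\ga}+|S_2x|^{-\ga}$.
\end{theorem}

Let us describe the method. We write $u\prec v$ if $u(a+b)v(a-b)$ is a positive semidefinite function of $(a,b)$. This relation replaces the monotonicity of $v/u$ in the radius. It is preserved by products and by convolution with $K$ and with the Green function $G$ of $1-\De$, hence by the map $u\mapsto G*\cN(u)$. Given two positive solutions $u_1,u_2$, we find $v_0$ with $u_i\prec v_0$, and iterate this map to obtain a solution $Q$ with $u_i\prec Q$. The relation forces
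\[
\|\na u_i\|_2/\|u_i\|_2\le\|\na Q\|_2/\|Q\|_2.
\]
Equality holds by \eqref{poho}, and the equality case shows that $u_i$ is a translate of $Q$. Nondegeneracy follows from a linear version of this argument.

Several ideas come from elsewhere. Doubling the variables and passing to sums and differences is Ginibre's device for correlation inequalities \cite{Ginibre}; see also Fr\"ohlich and Park \cite{FP}. Perron--Frobenius arguments in the cone of positive operators appear in Lieb \cite{Lieb89}. The normalized iteration is the nonlinear power method \cite{Boyd}. The two orthogonality relations \eqref{orth} are used as in Frank and Lenzmann \cite{FL}, with the cone in place of an oscillation theorem. Our treatment of odd functions is an infinitesimal form of the Fourier rearrangement argument of \cite{BLS}. The passage to nearby exponents follows the scheme of \cite{Lenzmann,Xiang}.

\begin{remark}
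(1) Proposition \ref{open} shows that uniqueness and nondegeneracy of the ground state is an open condition on $(K,p)$. Combined with \cite{FLZ}, it gives both properties for every real $p$ in \eqref{range} when $K$ is close to $|x|^{-\ga}$.

(2) The statement one would most like is Theorem \ref{unique} for every norm on $\R^3$ and every real subcritical $p$. We do not prove this. The comparison argument needs integer powers, because other entrywise powers do not preserve positive semidefiniteness. The number $\de$ in Theorem \ref{real} is not explicit and may depend on $\varrho$. Norms outside $\cE_N$, which exist for $N\ge4$, are not covered either.
\end{remark}

Section \ref{sec2} contains the comparison result. Theorems \ref{unique}--\ref{real} are proved in Section \ref{sec3} and Theorem \ref{counter} in Section \ref{sec4}. Appendix \ref{appA} proves Theorem \ref{basic}, and Appendix \ref{appB} proves a continuity lemma used for Theorem \ref{real}.

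We use $(u,v)_{H^1}=\int(\na u\cdot\na v+uv)$ and $\hat u(\eta)=\int e^{-i\eta\cdot x}u\D x$. The Schwartz class is $\cS$. We write $(u\otimes v)(x,y)=u(x)v(y)$ and $u\wedge v=u\otimes v-v\otimes u$. Functions are real unless they are Fourier transforms.

\section{Comparison analysis}\label{sec2}

In this section $K$ and $p$ are as in Theorem \ref{unique}. For $\Phi\in L^1_{\rm loc}(\R^N\times\R^N)$ put
\[
\Phi^\sharp(a,b)=\Phi(a+b,a-b).
\]
Let $\cP$ be the set of those $\Phi$ for which $\Phi^\sharp$ is symmetric and
\[
\iint\Phi^\sharp(a,b)\phi(a)\phi(b)\D a\D b\ge0\qquad\text{for all }\phi\in C_0^\infty(\R^N).
\]
This is a convex cone, closed under convergence in distributions. A continuous $\Phi$ lies in $\cP$ if and only if all matrices $(\Phi^\sharp(a_i,a_j))$ are symmetric and positive semidefinite. We write
\[
u\prec v\qquad\text{if}\qquad u\otimes v\in\cP.
\]
We do not claim or use that this relation is transitive. The goal of the section is the following result.

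\begin{theorem}\label{comparison}
Let $u_1,u_2$ be positive solutions of \eqref{eq}. There is a positive even solution $Q$ with $\hat Q>0$ such that $u_1\prec Q$ and $u_2\prec Q$.
\end{theorem}

\subsection{Operations that preserve the cone}

\begin{lemma}\label{ops}
(1) If $\Phi,\Psi\in\cP$ are continuous, then $\Phi\Psi\in\cP$ and $e^\Phi\in\cP$. If they are also bounded and $\Psi$ is integrable, then $\Phi*\Psi\in\cP$.

(2) If $u\prec v$, then $u(\cdot+x_0)\prec v$ for all $x_0$. If moreover $u,v\in\cS$ are positive, then $v$ is even and $\hat v\ge0$.

(3) Let $S$ be a matrix. Then $e^{-s|Sx|^2}\prec e^{-t|Sx|^2}$ for $0\le s\le t$. If $F=\int_0^\infty e^{-t|Sx|^2}\D\nu(t)$ with a finite positive measure $\nu$, then $F\prec F$.
\end{lemma}

\begin{proof}
(1) The first two claims follow from the Schur product theorem. For the third, $(\Phi*\Psi)^\sharp=2^N\Phi^\sharp*\Psi^\sharp$, and
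\[
\sum_{i,j}c_ic_j(\Phi^\sharp*\Psi^\sharp)(a_i,a_j)=\iint\Phi^\sharp(a,b)\sum_{i,j}c_ic_j\Psi^\sharp(a_i-a,a_j-b)\D a\D b.
\]
The integrand is a product of two positive semidefinite functions of $(a,b)$ and is integrable. Testing with $\phi\uparrow1$ shows that its integral is nonnegative.

(2) Shift both $a$ and $b$ by $x_0/2$. For positive $u$, the symmetry of $(u\otimes v)^\sharp$ means that $v$ is even. Integrating $u(\cdot+x_0)\otimes v$ over $x_0$ gives $1\prec v$. Thus $v$ is positive definite, and $\hat v\ge0$.

(3) We have
\[
e^{-s|S(a+b)|^2}e^{-t|S(a-b)|^2}=e^{-(s+t)|Sa|^2}\,e^{-(s+t)|Sb|^2}\,e^{2(t-s)Sa\cdot Sb},
\]
which is positive semidefinite for $t\ge s$. To compute $(F\otimes F)^\sharp$, integrate against $\D\nu(s)\D\nu(t)$ and symmetrize in $(s,t)$. The last factor becomes $\cosh(2(t-s)Sa\cdot Sb)$, which is positive semidefinite for all $s,t$.
\end{proof}

The hypothesis on $\varrho$ enters only through the next lemma.

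\begin{lemma}\label{kernel}
(1) If $\Phi\in\cP\cap\cS$, then $(K\otimes K)*\Phi\in\cP$ and $(G\otimes G)*\Phi\in\cP$.

(2) There is an even positive tempered measure $\kappa$ such that
\[
K*f(x)=\int e^{i\ell\cdot x}\hat f(\ell)\D\kappa(\ell)\qquad\text{for }f\in\cS.
\]
Its support is a symmetric cone that spans $\R^N$.
\end{lemma}

\begin{proof}
For $\ep,\tau>0$ the function $(\ep+|Sx|^2)^{-\tau}$ has the form considered in Lemma \ref{ops}(3). By Lemma \ref{ops}(1), every function
\[
F=\prod_{j=1}^n\left(\ep+|S_jx|^2\right)^{-\ga\tau_j/2}
\]
satisfies $F\prec F$. By the definition of $\cE_N$, there is a sequence $F_k$ of such functions with $F_k\le2K$ and $F_k\to K$ away from the origin. Lemma \ref{ops}(1) gives $(F_k\otimes F_k)*\Phi\in\cP$, and we pass to the limit by dominated convergence. For $G$, truncate the integral
\[
G(x)=\int_0^\infty(4\pi t)^{-N/2}e^{-t}e^{-|x|^2/4t}\D t
\]
and argue in the same way. This proves (1).

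Each $F_k$ is positive definite, so $\kappa=(2\pi)^{-N}\hat K$ is a positive tempered measure. It is even and homogeneous because $K$ is. If it were supported in a hyperplane $e^\perp$, then $K$ would be constant in the direction $e$. This is impossible, since $K$ is positive and tends to zero at infinity.
\end{proof}

If $v\in\cS$ is positive, then $K*v^p$ is smooth with bounded derivatives, so $\cN(v)\in\cS$. Since $p\ge2$ is an integer, Lemmas \ref{ops}(1) and \ref{kernel}(1) show that for positive $u,v\in\cS$
\begin{equation}\label{monotone}
u\prec v\quad\Longrightarrow\quad u^{p-1}\prec v^{p-1},\quad P_u\prec P_v,\quad G*\cN(u)\prec G*\cN(v).
\end{equation}

\subsection{A common majorant}

\begin{lemma}\label{start}
Let $u_1,u_2$ be positive solutions. There is a positive $v_0\in\cS$ with $u_1\prec v_0$ and $u_2\prec v_0$.
\end{lemma}

\begin{proof}
Write $P_i=P_{u_i}$. By Theorem \ref{basic}(3) and Lemma \ref{kernel}(2), $P_i(x)=\int e^{i\eta\cdot x}\D m_i(\eta)$, where $m_i$ is a complex measure with finite moments of all orders. Put
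\[
m=|m_1|+|m_2|,\qquad W(y)=\int\cos(\eta\cdot y)\D m(\eta).
\]
Then $W$ is smooth with bounded derivatives. The operator $H=-\De+|x|^2-W$ has a simple lowest eigenvalue $E$, with a positive eigenfunction $v_0\in\cS$.

Fix $i$ and write $\D m_i=\rho e^{2\sqrt{-1}\,\theta}\D m$, where $\theta(\eta)$ is real and $0\le\rho(\eta)\le1$. With $A=\eta\cdot a+\theta$ and $B=\eta\cdot b+\theta$,
\begin{align*}
P_i(a+b)+W(a-b)&=\int\big(\rho\cos(A+B)+\cos(A-B)\big)\D m\\
&=\int\big((1+\rho)\cos A\cos B+(1-\rho)\sin A\sin B\big)\D m.
\end{align*}
Hence $P_i(x)+W(y)$ belongs to $\cP$. By Lemma \ref{ops},
\[
e^{tP_i}\prec e^{t(W-|x|^2)}\qquad\text{for }t>0.
\]
The same lemma shows that applying $e^{t\De}$ to both sides preserves the relation, and that $g\prec g$ for $g=e^{-|x|^2}$. Therefore
\[
\big(e^{t\De/n}e^{tP_i/n}\big)^ng\prec\big(e^{t\De/n}e^{t(W-|x|^2)/n}\big)^ng.
\]
By the Trotter formula both sides converge in $L^2$ as $n\to\infty$. After multiplying by positive constants we get
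\[
e^{-t(1-\De-P_i)}g\prec e^{-t(H-E)}g.
\]
The operator $1-\De-P_i$ annihilates the positive function $u_i$. So it is nonnegative and its kernel is spanned by $u_i$. As $t\to\infty$, the two sides converge in $L^2$ to positive multiples of $u_i$ and $v_0$.
\end{proof}

\subsection{Proof of Theorem \ref{comparison}}

Take $v_0$ from Lemma \ref{start}, normalized by $\|v_0\|_{H^1}=1$, and define
\[
\la_n=\|G*\cN(v_n)\|_{H^1},\qquad v_{n+1}=\la_n^{-1}\,G*\cN(v_n).
\]
Each $v_n$ is a positive Schwartz function. Since $u_i=G*\cN(u_i)$, \eqref{monotone} gives $u_i\prec v_n$ for all $n$. In particular $\hat v_n\ge0$.

We first show that consecutive terms approach each other. By definition,
\begin{equation}\label{it1}
D(v_n)=\int\cN(v_n)v_n=\la_n(v_{n+1},v_n)_{H^1}\le\la_n.
\end{equation}
By H\"older's inequality, and the Cauchy--Schwarz inequality for the positive definite kernel $K$,
\begin{equation}\label{it2}
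\la_n=\int\cN(v_n)v_{n+1}\le D(v_n)^{1-\frac1p}\Big(\int(K*v_n^p)v_{n+1}^p\Big)^{\frac1p}\le D(v_n)^{1-\frac1{2p}}D(v_{n+1})^{\frac1{2p}}.
\end{equation}
Together these give $D(v_n)\le\la_n\le D(v_{n+1})\le M$. Thus $D(v_n)$ and $\la_n$ increase to a common limit $\la>0$. By \eqref{it1}, $(v_{n+1},v_n)_{H^1}\to1$, that is, $\|v_{n+1}-v_n\|_{H^1}\to0$.

Along a subsequence $v_n\wto v$ in $H^1$ and almost everywhere. We claim that $v\ne0$. Suppose $v=0$. Since $\hat v_n\ge0$, weak convergence gives $\|\hat v_n\|_{L^1(B_R)}\to0$ for every $R$. The part of $v_n$ with frequencies in $B_R$ then tends to zero uniformly. It is bounded in $L^2$, so it tends to zero in $L^q$. By the Sobolev inequality, the remaining part has $L^q$ norm at most $CR^{-\sigma}$, where $\sigma=1-N(\frac12-\frac1q)>0$. Hence $\|v_n\|_q\to0$, which contradicts \eqref{HLS} and $D(v_n)\ge D(v_0)$.

We have $K*v_n^p\wto K*v^p$ in $L^{r'}$, and $v_n^{p-1}\to v^{p-1}$ in $L^r_{\rm loc}$. So $\la(1-\De)v=\cN(v)$, and $Q=\la^{-1/(2p-2)}v$ solves \eqref{eq}. By Theorem \ref{basic}, $Q$ is a positive Schwartz function. Since $\cP$ is closed, $u_i\prec Q$. By Lemma \ref{ops}(2), $Q$ is even and $\hat Q\ge0$.

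Finally, $\hat Q>0$ on some ball $B_\ep$. In Fourier variables the equation reads
\[
(1+|\eta|^2)\hat Q=c\,\hat Q^{*(p-1)}*\big(\hat Q^{*p}\kappa\big),\qquad c>0,
\]
where the exponents denote convolution powers. Hence $\hat Q(\eta)>0$ implies $\hat Q(\eta+\ell)>0$ for all $\ell\in B_\ep\cap\supp\kappa$. By Lemma \ref{kernel}(2), every point of $\R^N$ is a finite sum of such vectors $\ell$. Thus $\hat Q>0$ everywhere, and the proof is complete. \qed

\section{Proofs of main results}\label{sec3}

Both uniqueness and nondegeneracy rest on the equality case of the following inequality.

\begin{proposition}\label{trace}
Let $\Phi,\Psi\in\cP\cap\cS$. Then
\[
B(\Phi,\Psi):=\iint\Phi\,(\De_x-\De_y)\Psi\D x\D y\ge0.
\]
If $B(\Phi,\Psi)=0$, then for every $s\in\R^N$ and every polynomial $g$,
\begin{equation}\label{rigid}
\iint g(x+y)\,\Phi(x+s,y+s)\,\big((\na_x-\na_y)\Psi\big)(x-s,y-s)\D x\D y=0.
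\end{equation}
\end{proposition}

\begin{proof}
Let $h=\Phi^\sharp$ and $k=\Psi^\sharp$, regarded also as nonnegative Hilbert--Schmidt operators on $L^2(\R^N)$. By the spectral theorem $h=\sum_n\phi_n\otimes\phi_n$ in $L^2$. Each $\phi_n$ lies in the range of $h$, so $\phi_n\in\cS$. Since $\na_a\cdot\na_b=\De_x-\De_y$,
\[
2^{-N}B(\Phi,\Psi)=\iint h\,\na_a\cdot\na_bk\D a\D b=\sum_{n,j}(\pa_j\phi_n,k\,\pa_j\phi_n)_{L^2}\ge0.
\]
If the sum vanishes, then $k\,\pa_j\phi_n=0$ for all $n$ and $j$. Integrating by parts, multiplying by $\phi_n(a)$ and summing over $n$, we get
\[
\int h(a,c)\na_ck(b,c)\D c=0\qquad\text{for all }a,b.
\]
Put $a=z+s$ and $b=z-s$, multiply by $g(2z)$ and integrate in $z$. The substitution $x=z+c$, $y=z-c$ gives \eqref{rigid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
Positive solutions exist by Theorem \ref{basic}. Let $u_1,u_2$ be two of them and take $Q$ from Theorem \ref{comparison}. It suffices to show that each $u=u_i$ is a translate of $Q$. By \eqref{poho},
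\[
B(u\otimes Q,u\otimes Q)=\|u\|_2^2\|\na Q\|_2^2-\|\na u\|_2^2\|Q\|_2^2=0.
\]
So \eqref{rigid} holds with $\Phi=\Psi=u\otimes Q$. Put
\[
U(x,s)=u(x+s)u(x-s),\qquad V(y,s)=Q(y+s)Q(y-s).
\]
Subtracting \eqref{rigid} at $s$ from \eqref{rigid} at $-s$ gives
\begin{equation}\label{UV}
\iint g(x+y)\,\big(V\na_sU-U\na_sV\big)\D x\D y=0.
\end{equation}
Define
\[
R_u(s)=\int U\D x,\qquad R(s)=\int V\D y>0,\qquad X(s)=\int xU\D x.
\]
Since $Q$ is even, $V$ is even in $y$, so $\int yV\D y=0$. Taking $g=1$ and $g(z)=z_j$ in \eqref{UV}, we see that $R_u/R$ and $X/R$ are constant. Thus $R_u=c^2R$ and $X=x_0R_u$ for some $c>0$ and $x_0\in\R^N$. Replacing $u$ by $u(\cdot+x_0)$ leaves $R_u$ unchanged and makes $X=0$.

By Plancherel's theorem,
\[
R_u(s)=\frac1{(2\pi)^{N}}\int|\hat u|^2e^{2is\cdot\eta}\D\eta,\qquad
X(s)=-\frac1{(2\pi)^{N}}\int{\rm Im}\big(\overline{\hat u}\,\na\hat u\big)e^{2is\cdot\eta}\D\eta.
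\]
The first formula gives $|\hat u|=c\hat Q>0$. The second shows that the phase of $\hat u$ is constant. As $\hat u(0)>0$, we obtain $u=cQ$. Both functions solve \eqref{eq}, so $c=1$.
\end{proof}

We record two consequences. First, $Q\prec Q$, by Lemma \ref{ops}(2). Second, $Q$ is a ground state, because positive ground states exist.

\begin{proof}[Proof of Theorem \ref{nondeg}]
Let $E=\Ker\L_Q$. It contains the derivatives $\pa_jQ$. Since $K$ and $Q$ are even, we may treat its even and odd elements separately.

\emph{Step 1: a doubled operator.} Define self-adjoint operators on $H^1$ by
\[
A_1\xi=G*(P_Q\xi),\qquad A_2\xi=G*\big(Q^{p-1}K*(Q^{p-1}\xi)\big),\qquad T=(p-1)A_1+pA_2.
\]
Then $\L_Q=(1-\De)(1-T)$ and $A_1Q=A_2Q=Q$. We have $A_2\ge0$ because $K$ is positive definite. We have $A_2\le A_1$ because, with $f=\xi/Q$,
\[
2f(x)f(y)\le f(x)^2+f(y)^2.
\]
The operator $A_1$ is compact, since $P_Q$ is bounded and vanishes at infinity. Also $A_1\le1$ and its eigenvalue $1$ is simple, since $Q>0$.

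Let $Y$ be the orthogonal complement of $Q$ in $H^1$. It is invariant under $A_1$ and $A_2$, and it contains $E$ by \eqref{orth}. There is $\theta<1$ such that
\[
0\le A_2\le A_1\le\theta\quad\text{and}\quad 0\le T\le1\qquad\text{on }Y.
\]
The inequality $T\le1$ is the second order condition for the maximum of $D(u)/\|u\|_{H^1}^{2p}$ at $Q$.

On the Hilbert tensor product $H^1\otimes H^1$ consider
\[
\mathbb T=(p-1)A_1\otimes A_1+pA_2\otimes A_2.
\]
The antisymmetric tensors are the orthogonal sum of $\{Q\wedge\xi:\xi\in Y\}$ and a subspace of $Y\otimes Y$. On the first summand, $\mathbb T(Q\wedge\xi)=Q\wedge T\xi$. On $Y\otimes Y$,
\[
0\le\mathbb T\le\theta\,T\otimes1\le\theta.
\]
Hence $\mathbb T^n\Phi\to\Pi\Phi$ for every antisymmetric $\Phi$, where $\Pi$ is the orthogonal projection onto $\{Q\wedge\zeta:\zeta\in E\}$.

Since $Q\prec Q$, \eqref{monotone} shows that $P_Q\otimes P_Q$ and $Q^{p-1}\otimes Q^{p-1}$ lie in $\cP$. By Lemmas \ref{ops}(1) and \ref{kernel}(1), $\mathbb T$ maps $\cP\cap\cS$ into itself.

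\emph{Step 2: even elements.} Let $\phi\in\cS$ be odd and put $\Phi(x,y)=\phi(\frac{x+y}2)\phi(\frac{x-y}2)$. Then $\Phi$ is antisymmetric and belongs to $\cP\cap\cS$. By Step 1, $\Pi\Phi=Q\wedge\zeta\in\cP$ for some $\zeta\in E\subset\cS$. By \eqref{orth},
\[
B(Q\wedge\zeta,Q\otimes Q)=2\int Q\De Q\int\zeta Q-2\int Q^2\int\zeta\De Q=0.
\]
So \eqref{rigid} holds for this pair. Put
\[
R(s)=\int Q(x+s)Q(x-s)\D x,\qquad C(s)=\int\zeta(x+s)Q(x-s)\D x.
\]
Then $\na C(s)=-2\int\zeta(x+s)\na Q(x-s)\D x$, and similarly for $R$. With $g=1$, \eqref{rigid} becomes
\[
R\na C-C\na R=0.
\]
Since $C(0)=0$ by \eqref{orth}, we get $C\equiv0$. Thus $\hat\zeta\hat Q=0$ and $\zeta=0$. We have shown that $\Pi\Phi=0$ for every odd $\phi$.

Now let $\xi\in E$ be even and put $\Theta=(1-\De)Q\wedge(1-\De)\xi$. For every odd $\phi$,
\[
2^N\iint\Theta^\sharp(a,b)\phi(a)\phi(b)\D a\D b=(Q\wedge\xi,\Phi)_{H^1\otimes H^1}=(Q\wedge\xi,\Pi\Phi)_{H^1\otimes H^1}=0.
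\]
The function $\Theta^\sharp$ is symmetric because $\Theta$ is even in $y$. It is odd in $b$ because $\Theta$ is antisymmetric, and so it is odd in $a$ too. Its quadratic form therefore vanishes on all of $\cS$, and $\Theta=0$. This means that $\xi$ is a multiple of $Q$. As $\xi\in Y$, we conclude that $\xi=0$.

\emph{Step 3: odd elements.} Let $\xi\in E$ be odd. Then $\hat\xi=i\omega\hat Q$, where $\omega$ is real, odd and continuous. Let $\mu$ be the measure on $(\R^N)^{2p}$ for which
\begin{equation}\label{mu}
\int\big(K*(f_1\cdots f_p)\big)f_{p+1}\cdots f_{2p}\D x=\int\prod_{j=1}^{2p}\frac{\hat f_j(\eta_j)}{\hat Q(\eta_j)}\D\mu\qquad(f_j\in\cS).
\end{equation}
Up to a positive constant, it is obtained by integrating with the weight $\prod_j\hat Q(\eta_j)$ over the affine spaces
\[
\eta_1+\dots+\eta_p=\ell,\qquad \eta_{p+1}+\dots+\eta_{2p}=-\ell,
\]
and then against $\D\kappa(\ell)$. So $\mu$ is positive, and its support contains these spaces for all $\ell\in\supp\kappa$. It is invariant under permutations within each block of $p$ variables, and under exchange of the two blocks.

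Take $f_2=\dots=f_{2p}=Q$ in \eqref{mu} and use \eqref{eq}. This shows that the first marginal of $\mu$ is $(2\pi)^{-N}(1+|\eta|^2)\hat Q^2\D\eta$. Writing $\omega_j=\omega(\eta_j)$, we obtain $\|\xi\|_{H^1}^2=\int\omega_1^2\D\mu$. Applying \eqref{mu} to the other two terms of $\L_Q$ gives
\[
0=\int\xi\L_Q\xi=\int\big(\omega_1^2+(p-1)\omega_1\omega_2+p\,\omega_1\omega_{p+1}\big)\D\mu=\frac1{2p}\int\Big(\sum_{j=1}^{2p}\omega_j\Big)^2\D\mu.
\]
Hence $\sum_j\omega(\eta_j)=0$ on $\supp\mu$. Choose $\eta_1=\eta+\ell$, $\eta_2=-\eta$, $\eta_{p+1}=-\ell$, and all other variables zero. Then
\[
\omega(\eta+\ell)=\omega(\eta)+\omega(\ell)\qquad\text{for }\eta\in\R^N,\ \ell\in\supp\kappa.
\]
The vectors $\ell$ for which this holds for all $\eta$ form an additive group. By Lemma \ref{kernel}(2) this group is $\R^N$. So $\omega$ is linear, and $\xi\in\spn\{\pa_1Q,\dots,\pa_NQ\}$.
\end{proof}

Theorem \ref{real} follows from Theorems \ref{unique} and \ref{nondeg} and the next proposition. Here $N$ and $\ga$ are fixed, and convergence of kernels means uniform convergence on the unit sphere.

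\begin{proposition}\label{open}
Among the pairs $(K,p)$ of a kernel and an exponent satisfying \eqref{range}, those for which the positive ground state is unique up to translations and nondegenerate form a relatively open set.
\end{proposition}

\begin{proof}
For a positive $z\in H^1$ define an operator on $H^1$ by
\begin{equation}\label{Tz}
T[K,p,z]\xi=G*\big((p-1)(K*z^p)z^{p-2}\xi+p\,z^{p-1}K*(z^{p-1}\xi)\big).
\end{equation}
Let $(K,p)$ have the stated property, with ground state $Q$. As in Step 1 above, the operator $T=T[K,p,Q]$ is compact; here one uses $|(A_2\xi,\xi)_{H^1}|\le(A_1\xi,\xi)_{H^1}$. By nondegeneracy there is $c>0$ with
\begin{equation}\label{gap}
\|(1-T)\xi\|_{H^1}\ge c\|\xi\|_{H^1}\quad\text{for }\xi\in Z:=\{\xi:(\xi,\pa_jQ)_{H^1}=0\text{ for all }j\}.
\end{equation}

Let $(K_n,p_n)\to(K,p)$, and let $u_n$ be positive ground states for $(K_n,p_n)$. For small $\ep>0$ and large $n$,
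\[
\big||u|^{p_n}-|u|^p\big|\le C_\ep|p_n-p|\big(|u|^{p-\ep}+|u|^{p+\ep}\big).
\]
By the HLS inequality, the corresponding functionals $D_n$ converge to $D$ uniformly on bounded subsets of $H^1$. Hence $\|u_n\|_{H^1}^{2-2p_n}=M_n\to M$, and $u_n/\|u_n\|_{H^1}$ is a maximizing sequence for $M$. Translate $u_n$ so that its $H^1$ distance to $Q$ is minimal. Then $u_n\in Z$. By Theorem \ref{basic}(1) and the uniqueness of $Q$, we have $u_n\to Q$ in $H^1$.

Let $w_n$ be another sequence of positive ground states, translated in the same way. Then $\xi_n=u_n-w_n\in Z$, and
\[
\xi_n=\int_0^1T[K_n,p_n,tu_n+(1-t)w_n]\,\xi_n\D t.
\]
By Lemma \ref{cont}, the operators under the integral converge to $T$ in norm, uniformly in $t$. So \eqref{gap} forces $\xi_n=0$ for large $n$. This proves uniqueness.

In the same way $1-T[K_n,p_n,u_n]$ is injective on $Z$ for large $n$, so its kernel has dimension at most $N$. This kernel contains the $N$ independent functions $\pa_ju_n$. Hence $u_n$ is nondegenerate.
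\end{proof}

\section{Examples of nonuniqueness}\label{sec4}

\begin{proof}[Proof of Theorem \ref{counter}]
(1) Let $m$ be a large even integer and $\mathcal R$ the rotation by $2\pi/m$ about the $x_3$-axis. Put $e_j=\mathcal R^j(1,0,0)$. Fix $\chi\in C_0^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. For $0<\ep\ll1/m$ define
\[
K(z)=\frac1{|z|}\Big(\ep^2+\sum_{j=0}^{m-1}\chi\Big(\frac1\ep\Big|\frac z{|z|}-e_j\Big|\Big)\Big).
\]
This kernel is invariant under $\mathcal R$. The sum is supported in $m$ disjoint thin cones with horizontal axes. Below, $c$ and $C$ are independent of $m$ and $\ep$, and $C_m$ is independent of $\ep$.

Take a nonzero $\phi\in C_0^\infty(B_1)$ and test $M$ with $\phi+\phi(\cdot-4e_0/\ep)$. Since $K\ge c\ep$ on $B_2(4e_0/\ep)$, we get
\begin{equation}\label{lower}
M\ge c\ep.
\end{equation}

Next let $u$ be invariant under $\mathcal R$, with $\|u\|_{H^1}=1$. For $a\in\mathbb Z^3$ let $t_a$ be the squared $H^1$ norm of $u$ on the cube $a+[0,1)^3$. Then $\sum_at_a=1$. Since $p\le4$, the $L^{3/2}$ norm of $|u|^p$ on this cube is at most $Ct_a^{p/2}$. Young's inequality gives
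\[
D(u)\le C\sum_{a,b}k(a-b)\,t_a^{p/2}t_b^{p/2},\qquad k(n)=\|K\|_{L^{3/2}(B_2(n))}.
\]
If $|n|\le100m$, then $k(n)\le C_m\ep^{4/3}$, because the cones have total solid angle at most $Cm\ep^2$. If $|n|>100m$, then $B_2(n)$ meets at most one cone, and
\[
k(n)\le C|n|^{-1}\big(\ep^2+\min\{1,\ep|n|\}^{4/3}\big)\le C\ep.
\]

Call $a$ \emph{far} if its distance to the $x_3$-axis exceeds $10m$. In that case the $m$ rotated copies of its cube are disjoint, so $t_a\le1/m$. If neither $a$ nor $b$ is far, then either $|a-b|\le100m$ or $B_2(a-b)$ misses all the cones. In both cases $k(a-b)\le C_m\ep^{4/3}$. Therefore
\[
D(u)\le C_m\ep^{4/3}+C\ep\sum_{a\text{ far}}t_a^{p/2}\le C_m\ep^{4/3}+C\ep\,m^{1-p/2}.
\]
Since $p>2$, we can choose first $m$ and then $\ep$ so that this is less than the right side of \eqref{lower}. Then no ground state is invariant under $\mathcal R$.

Let $u$ be a positive ground state, translated so that $\int xu^2=0$. Then $u\circ\mathcal R$ is a different ground state with the same center of mass. So it is not a translate of $u$.

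(2) Write $x=(y,z)\in\R^4\times\R^4$ and let
\[
K=(|y|^2+\ep^2|z|^2)^{-\ga/2}+(\ep^2|y|^2+|z|^2)^{-\ga/2}.
\]
Let $C_*<\infty$ be the supremum of the quotient \eqref{J} on $\R^4$, for the kernel $|y|^{-\ga}$ and $p=2$. For $u\in H^1(\R^8)$ the function $f(y)=\|u(y,\cdot)\|_2$ satisfies $\|f\|_2=\|u\|_2$ and $\|\na f\|_2\le\|\na_yu\|_2$. The same holds with $y$ and $z$ exchanged. Since $K\le|y|^{-\ga}+|z|^{-\ga}$,
\[
D(u)\le C_*\big(\|\na_yu\|_2^\ga+\|\na_zu\|_2^\ga\big)\|u\|_2^{4-\ga}.
\]
If $u(z,y)$ is a translate of $u(y,z)$, then $\|\na_yu\|_2=\|\na_zu\|_2$, and so $J(u)\le2^{1-\ga/2}C_*$.

On the other hand, test $J$ with $f(y)h(z)$, where $f$ is almost optimal for $C_*$, $\|h\|_2=1$ and $\|\na h\|_2$ is small. Monotone convergence gives $\liminf_{\ep\to0}\sup J\ge C_*$. Since $\ga>2$, for small $\ep$ no ground state $u(y,z)$ is a translate of the ground state $u(z,y)$.
\end{proof}

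\appendix

\section{Proof of Theorem \ref{basic}}\label{appA}

(1) Let $\|u_n\|_{H^1}=1$ and $D(u_n)\to M$. By \eqref{HLS}, $\|u_n\|_q$ stays away from zero. By Lions' lemma \cite{Lions}, after translations and along a subsequence, $u_n\wto u\ne0$ in $H^1$ and almost everywhere. By the Brezis--Lieb lemma (in the form of \cite{MVS}), $|u_n|^p-|u_n-u|^p\to|u|^p$ in $L^r$. Also $|u_n-u|^p\wto0$ in $L^r$. Hence
\[
D(u_n)=D(u)+D(u_n-u)+o(1).
\]
With $\tau=\|u\|_{H^1}^2\in(0,1]$ this gives $1\le\tau^p+(1-\tau)^p$, so $\tau=1$. Thus $u_n\to u$ strongly, and a multiple of $u$ is a ground state.

(2) By the HLS and H\"older inequalities, $P_u\in L^t$ with $1/t=1-2/q$. Since $q$ is subcritical, $t>\max\{1,N/2\}$. So $u$ is an $L^2$ eigenfunction of a Schr\"odinger operator whose potential is in the Kato class. It is therefore continuous and tends to zero at infinity \cite{Simon}. Then $|u|^p\in L^1\cap L^\infty$, so $P_u$ is bounded and tends to zero at infinity. Thus $u\in H^2$, and comparison with $Ce^{-|x|/2}$ outside a large ball gives the decay.

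If $u\ge0$ is nontrivial, then $u=G*\cN(u)>0$. If $u$ is a ground state, then so is $|u|$, and hence $u$ has no zeros.

(3) For integer $p$ we can differentiate the equation. Induction gives $u\in W^{k,t}$ for all $k$ and all $1<t<\infty$. Interpolation with the exponential decay gives $u\in\cS$. For $\xi\in\Ker\L_u$, induction likewise gives $\xi\in H^k$ for all $k$. The function $(1-\De-(p-1)P_u)\xi$ then decays exponentially, and by comparison so does $\xi$. Thus $\xi\in\cS$.

Put $b=(N-\ga+2)/(2p-2)$. The function $u_t=t^bu(t\,\cdot)$ solves $-\De u_t+t^2u_t=\cN(u_t)$. Differentiating at $t=1$, and computing $\L_uu$ directly, we find
\[
\L_u(bu+x\cdot\na u)=-2u,\qquad \L_uu=-(2p-2)(1-\De)u.
\]
Pairing both identities with $\xi\in\Ker\L_u$ gives \eqref{orth}. Pairing the first with $u$ and using the second gives
\[
2\|u\|_2^2=(2p-2)\Big(\big(b-\tfrac N2\big)\|u\|_2^2+\big(b+1-\tfrac N2\big)\|\na u\|_2^2\Big),
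\]
which is \eqref{poho}. \qed

\section{Continuity of $T$}\label{appB}

\begin{lemma}\label{cont}
Let $(K_n,p_n)\to(K,p)$ within \eqref{range}. Let $z_n\to z$ in $H^1$, where $z_n$ and $z$ are positive. Then the operators \eqref{Tz} satisfy $T[K_n,p_n,z_n]\to T[K,p,z]$ in the operator norm of $H^1$.
\end{lemma}

\begin{proof}
Since $|K_n-K|\le o(1)|x|^{-\ga}$, the HLS inequality allows us to assume $K_n=K$. It is enough to prove convergence along a subsequence. So we may assume that $z_n\to z$ almost everywhere and that $z_n\le w$ for some $w\in H^1$. We may also assume $2\le p_-\le p_n\le p_+$, with $p_\pm$ as close to $p$ as we wish. Note that $w\in L^\sigma$ for all $\sigma$ near $q$.

By dominated convergence, $z_n^{p_n}\to z^p$ in $L^r$ and $z_n^{p_n-1}\to z^{p-1}$ in $L^{q/(p-1)}$. The second convergence, with the HLS inequality and $H^1\subset L^q$, handles the second term of \eqref{Tz}.

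For the first term it suffices to show that
\[
(K*z_n^{p_n})z_n^{p_n-2}\to(K*z^p)z^{p-2}\quad\text{in }L^t,\qquad 1/t=1-2/q.
\]
Along a further subsequence the convergence holds almost everywhere; when $p=2$ this uses $z>0$. The sequence is dominated by the sum of the functions $(K*w^{\alpha})w^{\alpha'-2}$ with $\alpha,\alpha'\in\{p_-,p_+\}$. Each of these lies in $L^t$, by the HLS and H\"older inequalities applied to $w\in L^\sigma$ with $\sigma=q(\alpha+\alpha'-2)/(2p-2)$. Dominated convergence completes the proof.
\end{proof}

\end{document}
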